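\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}
\title{Diversity in Choice without Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diversity goals for overlapping groups make students complements, and stable matchings may then fail to exist. We show how to overcome this obstacle when schools admit a class every year and can carry discrepancies forward. For every admissions policy and every system of groups, deferred acceptance with suitably updated seat priorities keeps each school's cumulative composition within a fixed distance of what its policy would have selected from the students who wanted to attend. The mechanism is strategy-proof, and the distance depends on neither the horizon nor the size of the market. For an even capacity $q$, the distance is exactly the best that any mechanism, even a manipulable one, can guarantee. It equals $q\,3^{d-1}/2$ students for $d$ binary attributes, and $q(n-1)/2$ for $n$ exclusive types, where Schur choice rules attain it. We also characterize the statistics of individual classes that admit such guarantees, and obtain asymptotic stability for all concave objectives when cohorts are i.i.d.
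\end{abstract}

\newpage
\section{Introduction}
A school that wants to resemble its community usually has several dimensions in mind. It cares about gender, income and disability at once, and one student may count toward all three. Centralized admissions, however, rest on the deferred-acceptance (DA) algorithm, which needs schools to regard students as substitutes. Overlapping goals violate this requirement. If a school aims at balance in gender and in income, admitting a low-income woman raises the value of a high-income man. Must a school then give up either its goals or the guarantees of DA?

The usual answer is to restrict the goals. \citet{emy2024}, henceforth EMY, assume mutually exclusive types, rank classes by majorization relative to a target, and show that the resulting Schur choice rule is path independent. Their later work identifies the distributional preferences for which a rule of this kind is path independent \citep{emy2026a}. Many natural policies fall outside these classes, and for such policies a stable matching need not exist.

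We place no restriction on the goals. We use instead the fact that admissions recur, so that a discrepancy in one class can be made up in later ones. Institutions already keep such accounts: the roster registers of Indian universities record the excess or shortfall carried forward in each category \citep{khanna}.

In our model a new cohort is matched at each date, and each school has an arbitrary \emph{policy} for choosing among applicants. After the match, we ask the policy which class it would select from the students who weakly prefer the school to their assignment. The matching is stable exactly when this is the class that each school received. We record the difference in composition between the two classes, and call its running total the school's \emph{backlog}. A bounded backlog means that the defining equation of stability holds in the aggregate, for every group, up to an error that never grows.

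\textbf{The paper makes three contributions.} The first and main one is to show that every policy can be implemented with a bounded backlog, and to find the best bound. We construct a mechanism that runs DA at each date with seat-specific priorities. It is strategy-proof, runs in polynomial time, and assumes nothing about how cohorts evolve. It keeps the backlog in an explicit polytope that depends only on the capacity and on how the groups overlap (Theorem~\ref{thm:upper}). For even capacities no mechanism can guarantee a smaller symmetric convex set, even if it observes true preferences and ignores incentives (Theorem~\ref{thm:lower}). With exclusive types the polytope is a lower contour set of the majorization order, and EMY's rule attains it once its target is shifted by the backlog. In this sense Schur choice rules implement every policy over time.

Second, a school may care about features of each class, such as its gender balance, and not only about totals. We show that a family of such statistics can be guaranteed along with the totals if and only if all its nonnegative combinations satisfy the exchange property of gross substitutes (Theorem~\ref{thm:stats}). The cumulative shortfall is then bounded, and otherwise it can be forced to grow linearly. Substitutability thus restricts only the nonlinear part of a school's objective.

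Third, when cohorts are i.i.d., we obtain stability in the ordinary sense for the market formed by all cohorts together. For any concave objectives over long-run composition, a DA mechanism drives the gain from every blocking coalition to zero (Theorem~\ref{thm:core}). Neither schools nor cohorts need be large.

All three results concern a sequence of classes. They are most useful where intake is frequent, as in civil-service hiring, refugee resettlement and the allocation of public housing.

\subsection{Related Literature}
Substitutable rules for distributional goals are studied by \citet{echyen}, \citet{kty}, \citet{hkyy} and \citet{emy2024,emy2026a,emy2026b}. \citet{sonmezyenmez} treat overlapping reserves by counting each student toward one of her groups. If she counts toward all of them, stable matchings can fail to exist \citep{aygunturhan}, and deciding existence is intractable \citep{cgh}. Stability can be recovered in a continuum economy \citep{ckk} or by perturbing constraints \citep{nv2018,nv2019,cmv}, but these existence results do not provide exact strategy-proofness in finite markets. \citet{liu} studies self-enforcing processes with long-lived institutions and short-lived workers. Our schools do not act strategically, and we study how closely a clearinghouse can follow their policies. \citet{khanna} study cumulative rounding of reserved seats, without preferences. The idea that linking decisions relaxes an implementation constraint is familiar from \citet{js}.

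Steering a running total by linear weights goes back to \citet{blackwell}; see \citet{bs} and \citet{ad} for versions close to ours. Applied to our model, it gives a backlog of order $\sqrt T$ after $T$ dates, and the perceptron cycling theorem \citep{blocklevin} improves this to an unspecified constant. Our main result determines the optimal constant.

Its closest mathematical relatives are two online problems. In the carpool problem \citep{fw,ajtai,coppersmith}, a greedy rule keeps the imbalance among $n$ drivers near the optimal value $(n-1)/2$. This is essentially our problem with one seat and exclusive types. In the balancing games of \citet{spencer}, a player signs vectors as they arrive, and \citet{barany} shows that a zonotope describes the best that can be done; see also \citet{baranylim}. Our lower bound adapts B\'ar\'any's argument. The upper bound needs a new idea, because the player in those games sees a vector before signing it, whereas a seat must commit to a transitive ranking before anyone applies.

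\section{Model}\label{sec:model}
\subsection{Preliminaries}
We write $\chi_i$ for the $i$-th unit vector and $\mathbf 1$ for the vector of ones. For $x,y\in\R^n$ with equal sums, $x$ is \emph{majorized} by $y$, written $x\prec y$, if for each $k$ the sum of the $k$ largest coordinates of $x$ is at most the corresponding sum for $y$.

A \emph{choice rule} for capacity $q$ assigns to each finite set of students $S$ a subset $R(S)$ with $\abs{R(S)}=\min\{q,\abs S\}$. All our rules are therefore non-wasteful.\footnote{Policies that leave seats empty, such as hard quotas, are covered by adding $q$ placeholder students to each cohort. They apply only to the school in question and form a group of their own.} The rule is \emph{substitutable} if $s\in R(S)$ and $s\in S'\subseteq S$ imply $s\in R(S')$. A substitutable non-wasteful rule is path independent \citep{aizmal} and satisfies the law of aggregate demand.

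\subsection{Setup}
There are $d$ \emph{groups}, which may overlap in any way. A student's \emph{type} is the vector in $\{0,1\}^d$ that records her memberships. Let $V\subseteq\{0,1\}^d$ be the set of possible types, and let $n=\abs V\ge2$. The \emph{composition} $\xi(S)\in\mathbb Z_+^d$ of a set $S$ is the sum of the types of its members. EMY's model is the case $V=\{\chi_1,\dots,\chi_n\}$.

There is a finite set of schools $\mathcal C$, and school $c$ has $q_c$ seats at each date $t=1,2,\dots$. At each date a finite \emph{cohort} of students arrives, is matched, and leaves. Each student has strict preferences over the schools and her outside option. Each school has a strict priority ranking of the cohort.

A \emph{matching} $\mu$ assigns each student to at most one acceptable school and respects capacities. The \emph{demand set} $D_c(\mu)$ consists of the students who weakly prefer $c$ to their assignment. It contains the class $\mu(c)$. We require matchings to be non-wasteful: $\abs{\mu(c)}=\min\{q_c,\abs{D_c(\mu)}\}$ for all $c$.

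The \emph{policy} $\Gamma_c$ of school $c$ is an arbitrary choice rule. It may use any information about the applicants, and it may vary with the date and the history. A matching is \emph{stable} if
\begin{equation}\label{eq:stable}
\mu(c)=\Gamma_c(D_c(\mu))\quad\text{for every }c\in\mathcal C.
\end{equation}
For substitutable policies this is the usual notion. For a policy that maximizes a strict preference over classes, it says that the school cannot form a better class from willing students.

A \emph{mechanism} chooses the matching $\mu_t$ as a function of the history and the current cohort. An \emph{adaptive DA mechanism} announces at each date a substitutable rule for each school, without using the current cohort's reports, and runs student-proposing DA. We use the following standard result \citep{hatmil,aygson}.

\begin{fact}\label{fact:da}
With substitutable non-wasteful rules $(R_c)_{c\in\mathcal C}$, DA is strategy-proof for students, and its outcome satisfies $\mu(c)=R_c(D_c(\mu))$ for every $c$.
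\end{fact}

Since each student takes part only once, every adaptive DA mechanism is strategy-proof. We therefore identify reported and true preferences.

\begin{definition}
The \emph{backlog} of school $c$ after $T$ dates is
\[
Z_c(T)\coloneqq\sum_{t=1}^T\Bigl[\xi\bigl(\Gamma_c(D_c(\mu_t))\bigr)-\xi\bigl(\mu_t(c)\bigr)\Bigr]\in\mathbb Z^d .
\]
\end{definition}

A positive coordinate is the net number of seats that the school owes to a group. We drop the subscript $c$ when discussing one school.

\begin{example}\label{ex:one}
The following complementarity is standard; see Example~1 of \citet{emy2026a}. The groups are women and low-income students. Students $s_1,s_2,s_3,s_4$, listed in order of priority at $c$, have types $(1,1)$, $(0,0)$, $(1,0)$, $(0,1)$. School $c$ has two seats and admits the highest-priority pair that contains a member of each group. It chooses $\{s_1,s_2\}$ from all four students, and $\{s_3,s_4\}$ if $s_1$ is absent. School $b$ has one seat and prefers $s_2$ to $s_1$. Student $s_1$ ranks $b$ above $c$, student $s_2$ ranks $c$ above $b$, and the others accept only $c$.

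No matching is stable. If $s_1\in D_c(\mu)$, then \eqref{eq:stable} gives $\mu(c)=\{s_1,s_2\}$, so $b$ is empty although $s_1$ prefers it. Otherwise $s_1$ is at $b$ and $\mu(c)=\{s_3,s_4\}$, so $b$ would replace $s_1$ with $s_2$.

Now let identical cohorts arrive, and alternate between two matchings:
\[
\begin{array}{c|cc|cc}
 & \mu(c)&\Gamma_c(D_c(\mu))&\mu(b)&\Gamma_b(D_b(\mu))\\\hline
\text{odd dates}&\{s_2,s_3\}&\{s_3,s_4\}&\{s_1\}&\{s_1\}\\
\text{even dates}&\{s_1,s_4\}&\{s_1,s_2\}&\{s_2\}&\{s_2\}
\end{array}
\]
Over any two consecutive dates, each school receives exactly the students that its policy selects.
\end{example}

\section{Carrying Discrepancies Forward}\label{sec:carry}
Giving a seat to type $v$ when the policy wanted type $v'$ changes the backlog by $v'-v$. Let $U$ contain exactly one vector from each pair $\pm(v-v')$, where $v,v'\in V$ are distinct. Several pairs of types may have the same difference, which then appears in $U$ only once. Define the zonotope
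\[
K\coloneqq\Bigl\{\sum_{e\in U}\tau_e\,e:\ \abs{\tau_e}\le\tfrac12\text{ for all }e\in U\Bigr\}.
\]
Let $N_k$ be the number of vectors $e\in U$ with $e_k\neq0$, so that $\max_{z\in K}\abs{z_k}=N_k/2$. With $n$ exclusive types, $N_k=n-1$. With $d$ binary attributes, meaning $V=\{0,1\}^d$, we have $N_k=3^{d-1}$. Finally, let $\bar q$ be the smallest even integer that is at least $q$.

Our rule gives each seat its own accounts. A \emph{ledger} is a set $L$ that contains exactly one of $e$ and $-e$ for each $e\in U$. Type $v$ \emph{beats} type $v'$ in $L$ if $v-v'\in L$. This relation may have cycles, so a seat cannot use it as a ranking. The seat ranks each type by its \emph{score}, the number of types that it beats.

\begin{quote}
\textbf{Carry-Forward Rule}\\
\textbf{Initialization:} Fix a ledger $L$. Give $L$ to the odd-numbered seats and $-L$ to the even-numbered seats.\\
\textbf{Choice:} Seats $1,\dots,q$ choose in turn. Each takes a remaining applicant whose type has the highest score in its ledger, breaking ties by priority.\\
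\textbf{Update:} After the match, let $W=\mu_t(c)$ and $Y=\Gamma_c(D_c(\mu_t))$. Pair the members of $W\setminus Y$ with those of $Y\setminus W$ in any way. For each pair $(s,s')$ with types $v\ne v'$, amend the ledger of the seat that $s$ filled. If $v$ beats $v'$, negate $v-v'$. Otherwise, find $v''$ such that $v$ beats $v''$ and $v''$ beats $v'$, and negate both $v-v''$ and $v''-v'$.
\end{quote}

The choice step is a rule with slot-specific priorities \citep{komson}. The \emph{carry-forward mechanism} runs DA at each date with every school using this rule. Its running time is polynomial in $n$, $d$ and the size of the market. It consults each policy once per date, after the match, so a policy could be the judgment of an admissions committee.

\begin{theorem}\label{thm:upper}
The carry-forward mechanism is a well-defined adaptive DA mechanism. For all policies, all sequences of cohorts, every school $c$ and every $T$,
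\[
Z_c(T)\in\bar q_c\,K .
\]
In particular, the backlog of group $k$ never exceeds $\bar q_cN_k/2$ in absolute value.
\end{theorem}

The proof shows that the backlog equals the change in half the sum of all ledger entries. The update can record a discrepancy only if there is a path from $v$ to $v'$ that uses no entry twice. A long path might repeat an entry, since many pairs of types share one. Ranking by score guarantees a path of length at most two, and such a path cannot repeat an entry.

The next result shows that the polytope cannot be made smaller. It allows the mechanism to observe true preferences and to choose any matching.

\begin{theorem}\label{thm:lower}
Fix $V$ and $q$. There is a market with two schools $b$ and $c$, each with capacity $q$ and a time-invariant policy, with the following property. Take any deterministic mechanism that keeps both backlogs bounded, uniformly over dates and sequences of cohorts. Then every closed convex set that is symmetric about the origin and contains all the backlogs of $c$ also contains $qK$.
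\end{theorem}

For even $q$, the carry-forward mechanism thus minimizes the worst-case backlog in every norm simultaneously, and strategy-proofness costs nothing. The optimal bound for group $k$ is exactly $qN_k/2$. For instance, it is one and a half classes with two binary attributes, and four and a half classes with three. For odd $q$ the two theorems differ by the factor $(q+1)/q$. If policies must maximize a preference over classes, the lower bound still holds with $(q-1)K$ (Remark~\ref{rem:rational} in the Appendix).

Theorem~\ref{thm:upper} yields a guarantee for any convex measure of unrepresentativeness, such as the distance from a target or from a set of lower and upper bounds.

\begin{corollary}\label{cor:goal}
Let $\varphi:\R^d\to\R$ be convex and $\Lambda$-Lipschitz in the maximum norm. If the policy of $c$ minimizes $\varphi\circ\xi$, then under the carry-forward mechanism
\[
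\varphi\Bigl(\frac1T\sum_{t=1}^T\xi(\mu_t(c))\Bigr)\le\frac1T\sum_{t=1}^T\min_{Y}\varphi(\xi(Y))+\frac{\Lambda\,\bar q_c\max_kN_k}{2T},
\]
where the $t$-th minimum is over $Y\subseteq D_c(\mu_t)$ with $\abs Y=\abs{\mu_t(c)}$.
\end{corollary}

In particular, if a school's goals could have been met at each date with students who wanted to attend, then its total intake meets them up to a constant number of students.

The theorem also shows that the cycle in Example~\ref{ex:one} is a general phenomenon.

\begin{corollary}\label{cor:cycle}
Fix one cohort and arbitrary choice rules $(\Gamma_c)_{c\in\mathcal C}$. There is a nonempty finite list of matchings $\mu_1,\dots,\mu_p$ such that, for every student $s$ and school $c$,
\[
\abs{\{t:s\in\mu_t(c)\}}=\abs{\{t:s\in\Gamma_c(D_c(\mu_t))\}}.
\]
\end{corollary}

\begin{remark}
The exponential dependence on $d$ matters only over long horizons. Following \citet{blackwell}, a school can rank each type $v$ by the bonus $Z(t-1)\cdot v$. By Fact~\ref{fact:da}, the increment of the backlog then has a nonpositive inner product with $Z(t-1)$. Its squared length is at most $dq^2$, so $\|Z(T)\|_2\le q\sqrt{dT}$.
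\end{remark}

\section{Exclusive Types and Majorization}\label{sec:schur}
Suppose that $V=\{\chi_1,\dots,\chi_n\}$, and let $\rho_i\coloneqq(n+1)/2-i$. Then $K$ is the convex hull of the permutations of $\rho$, because both sets have support function $a\mapsto\frac12\sum_{i<j}\abs{a_i-a_j}$. By \citet{rado}, $K=\{z:z\prec\rho\}$.

EMY show that their $r$-targeting Schur choice rule can be described as follows. When applicants exceed capacity, it chooses a class whose composition is closest to $qr$ in Euclidean distance, and it breaks ties lexicographically by priority. We use this description and allow $r$ to have negative coordinates. The rule remains substitutable, by Fact~\ref{fact:exchange} and Lemma~\ref{lem:max} in the Appendix.

\begin{proposition}\label{prop:schur}
Suppose that, in an adaptive DA mechanism, a school uses at each date $t$ the Schur choice rule with target $r_t=\mathbf 1/n+Z(t-1)/q$. Then for every policy, every sequence of cohorts and every $T$,
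\[
Z(T)\prec\bar q\rho\qquad\text{and}\qquad\max_i\abs{Z_i(T)}\le3qT^{1/3}.
\]
\end{proposition}

The first bound is that of Theorem~\ref{thm:upper}, so it is optimal for even $q$. The school needs no ledgers here, only its backlog. The second bound does not depend on the number of types. However finely a school classifies its students, the average discrepancy for each type vanishes at the rate $T^{-2/3}$.

\section{Guarantees for Individual Classes}\label{sec:stats}
Two lopsided classes can add up to a balanced total. We now ask which features of individual classes can be protected as well.

A \emph{statistic} is a real function $g$ on classes of size $q$ that depends only on the number of students of each type. Its \emph{shortfall} is the running total of $g(\Gamma_c(D_c(\mu_t)))-g(\mu_t(c))$, taken over the dates at which the school is full. At the other dates the two classes coincide. The backlog of group $k$ is bounded exactly when the shortfalls of $\xi_k$ and $-\xi_k$ are bounded above.

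\begin{definition}
A function $g$ on classes of size $q$ has the \emph{exchange property} if, for all such classes $X,Y$ and all $s\in X\setminus Y$, there is $s'\in Y\setminus X$ with
\[
g\bigl((X\setminus\{s\})\cup\{s'\}\bigr)+g\bigl((Y\setminus\{s'\})\cup\{s\}\bigr)\ge g(X)+g(Y).
\]
A finite family $G$ of statistics is \emph{jointly substitutable} if every nonnegative linear combination of its members has the exchange property.
\end{definition}

The exchange property defines valuated matroids \citep{dw}, the form that gross substitutability takes for sets of a fixed size. An additive function contributes equally to both sides of the inequality. Hence head counts, with either sign, can always be added to a jointly substitutable family.

\begin{theorem}\label{thm:stats}
Let $G$ be a finite family of statistics for a school $c$ with capacity $q$.
\begin{enumerate}[label=$(\roman*)$]
\item If $G$ is jointly substitutable, then $c$ can choose its rules in an adaptive DA mechanism, using only its own past shortfalls, so that every shortfall in $G$ stays below a constant. The constant does not depend on the policy, the cohorts, the date or the other schools.
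\item Otherwise, there are a division of the types into finitely many subtypes, a two-school market containing $c$, a sequence of cohorts and $\varepsilon>0$ with the following property. Under every mechanism and for every $T$, some $g\in G$ has shortfall at least $\varepsilon T$, or the backlog of some subtype at some school is at least $\varepsilon T$ in absolute value.
\end{enumerate}
\end{theorem}

We give two applications of part $(i)$.

\emph{Balance within each class.} Call a family of groups \emph{laminar} if any two of them are nested or disjoint. Concave functions of the head counts of a laminar family are jointly substitutable (Fact~\ref{fact:exchange}). A school may therefore single out one hierarchy of groups and ask that its classes be, on average, as balanced in that hierarchy as those of its policy. It can match the policy's totals for all other groups at the same time. This cannot be extended to two crossing attributes. In Example~\ref{ex:one}, the statistic $-\abs{\xi_1-1}-\abs{\xi_2-1}$ violates the exchange property at $\{s_1,s_2\}$ and $\{s_3,s_4\}$.

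\emph{Priorities.} Let a type consist of an identity and a test-score band, and let priorities rank higher bands first. Include in $G$ the head count of each identity, with both signs. Include also the number of students of each identity at or above each band, with a positive sign only. The total intake then has the policy's composition, and dominates the policy's intake in scores within each identity, both up to a constant. The rules constructed in the proof put nonnegative weights on the members of $G$ and break ties by priority. So they never admit a student over a higher-priority student of the same identity.

\section{Long-Run Stability}\label{sec:core}
So far the benchmark has been the policy's choice at each date. A school that cares about its long-run composition might gain more by revising all its classes together. Let school $c$ have a concave objective $f_c:\R^d\to\R$. Since score bands can be groups, $f_c$ may reflect merit as well as diversity. Define
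\[
\mathrm{Gain}_c(T)\coloneqq\max_{Y_1,\dots,Y_T}f_c\Bigl(\frac1T\sum_{t=1}^T\xi(Y_t)\Bigr)-f_c\Bigl(\frac1T\sum_{t=1}^T\xi(\mu_t(c))\Bigr),
\]
where $Y_t\subseteq D_c(\mu_t)$ and $\abs{Y_t}=\abs{\mu_t(c)}$. This is the most that $c$ can gain by blocking, with hindsight, with students from all the cohorts.

With arbitrary cohorts, no mechanism can make this gain vanish, for a reason familiar from constrained online learning \citep{mty}. Take one seat, two exclusive types and $f(y)=-\abs{y_1-y_2}$. For $T$ dates one student of each type applies. For $T$ more dates, only a type that was admitted at least half the time applies. The gain is then at least $1/2$. Stationarity removes this obstacle.

\begin{theorem}\label{thm:core}
For any concave objectives $(f_c)_{c\in\mathcal C}$ there is a randomized adaptive DA mechanism with the following properties. At each date, every school ranks students first by an ordering of the types and then by priority. Whenever the cohorts are i.i.d., from any distribution, $\mathrm{Gain}_c(T)\to0$ almost surely for every $c$.
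\end{theorem}

The mechanism does not know the distribution. It learns it from past cohorts, whose reports are truthful. Unlike the carry-forward mechanism, it relies on a fixed point, and we claim neither an efficient implementation nor a rate of convergence.

\section{Conclusion}
Substitutability limits what a clearinghouse can promise about a single class. We have shown that it does not limit what can be promised about cumulative intake. Every policy can be followed by a strategy-proof mechanism, up to a backlog whose optimal size is determined by the way the groups overlap. Theorem~\ref{thm:stats} locates the boundary between the two cases.

Our bounds are for the worst policy. A substitutable policy needs no backlog at all, and it would be useful to know the optimal backlog for particular policies in between. We have also assumed that students cannot choose when to apply. Allowing them to wait for a more favorable ledger is a natural next step.

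\newpage
\appendix
\section{Appendix}
\subsection{On the exchange property}
We use two known results. See Section~6.3 of \citet{murota} for the first, and Theorem~6.4 there for the second.

\begin{fact}\label{fact:exchange}
\leavevmode
\begin{enumerate}[label=$(\alph*)$]
\item Let $\mathcal L$ be a laminar family of sets of students, and let $h_A$ be concave for each $A\in\mathcal L$. Then $X\mapsto\sum_{A\in\mathcal L}h_A(\abs{X\cap A})$ has the exchange property.
\item A real function on the $q$-element subsets of a finite set has the exchange property if, whenever $\abs{X\setminus Y}=2$, the exchange inequality holds for some $s\in X\setminus Y$ and $s'\in Y\setminus X$.
\end{enumerate}
\end{fact}

The following lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:max}
Let $g$ have the exchange property. Let $R(S)=S$ if $\abs S\le q$. Otherwise let $R(S)$ maximize $g$ over the $q$-element subsets of $S$, with ties broken lexicographically by priority. Then $R$ is substitutable.
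\end{lemma}
\begin{proof}
Give the student of priority rank $j$ the weight $\eta2^{-j}$, with $\eta>0$ small, and add these weights to $g$. The resulting function has the exchange property, and $R(S)$ is its unique maximizer in $S$ whenever $\abs S>q$. Suppose that $s\in X=R(S)$, $s\in S'\subseteq S$ and $s\notin Y=R(S')$. Then $\abs{S'}>q$. Apply the exchange property to $X$, $Y$ and $s$. The first new class is a subset of $S$ other than $X$, and the second is a subset of $S'$ other than $Y$. They are strictly worse than $X$ and $Y$ respectively, which contradicts the exchange inequality.
\end{proof}

\subsection{Proofs of Section~\ref{sec:carry}}
The first step of the next proof is the observation of \citet{landau} on tournaments.

\begin{lemma}\label{lem:path}
Fix a ledger $L$ and distinct types $v,v'$ such that the score of $v$ is at least that of $v'$. Then either $v-v'\in L$, or there is $v''\in V$ such that $v-v''$ and $v''-v'$ are distinct elements of $L$.
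\end{lemma}
\begin{proof}
Suppose that $v$ does not beat $v'$, so that $v'$ beats $v$. If $v'$ also beat every type that $v$ beats, its score would be strictly higher. Hence $v$ beats some $v''\neq v'$ that $v'$ does not beat, and so $v''$ beats $v'$. If $v-v''=v''-v'$, then $v''$ is the midpoint of $v$ and $v'$. This is impossible, because the midpoint of two distinct vectors in $\{0,1\}^d$ has a coordinate equal to $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a school. We first check that the choice step is substitutable. Let $S'\subseteq S$. We claim that, after each seat has chosen, the applicants remaining from $S'$ form a subset of those remaining from $S$. This follows by induction on the seats: if a seat's choice from the larger remainder belongs to the smaller one, it is also the seat's choice from the smaller one. Thus a student rejected from $S'$ is rejected from $S$. The ledgers depend only on earlier cohorts, so the mechanism is an adaptive DA mechanism.

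Next we check that the update is well defined. Let $D=D_c(\mu_t)$. By Fact~\ref{fact:da}, $W$ is the outcome of the choice step applied to $D$, and this tells us which seat each member of $W$ filled. Since $\abs W=\abs Y$, the pairing exists. Consider a pair $(s,s')$ with types $v\neq v'$. Student $s'$ belongs to $D\setminus W$, so she was available when a seat took $s$. In that seat's ledger, the score of $v$ is therefore at least that of $v'$. Lemma~\ref{lem:path} shows that the amendment is possible. Different pairs amend the ledgers of different seats.

For a ledger $L$, let $\beta(L)\coloneqq\frac12\sum_{e\in L}e$, and note that $\beta(L)\in K$. Negating an entry $e$ changes $\beta$ by $-e$. The entries negated for the pair $(s,s')$ are distinct and add up to $v-v'$, so the amendment changes $\beta$ by $v'-v$. Summed over the pairs, the changes equal $\xi(Y)-\xi(W)$. Writing $L_\ell(T)$ for the ledger of seat $\ell$ after $T$ dates, we obtain
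\begin{equation}\label{eq:ledger}
Z(T)=\sum_{\ell=1}^q\beta(L_\ell(T))-\sum_{\ell=1}^q\beta(L_\ell(0)).
\end{equation}
The first sum lies in $qK$, as $K$ is convex. Since $\beta(-L)=-\beta(L)$, the second sum is zero if $q$ is even, and lies in $K=-K$ if $q$ is odd. Hence $Z(T)\in\bar qK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\alpha=(1,2,4,\dots,2^{d-1})$, so that $\alpha\cdot v$ is different for different types. Choose the signs in $U$ so that $\alpha\cdot e\ge1$ for all $e\in U$; this does not change $K$. School $b$ admits applicants in decreasing order of $\alpha\cdot v$. School $c$ favors scarcity: it ranks the types present among its applicants in increasing order of their numbers, breaks ties in favor of the smaller $\alpha\cdot v$, and admits applicants in that order. Within a type, both schools follow priority.

\emph{Step 1: Test cohorts.} For $e=v-v'\in U$, the \emph{test cohort} for $e$ consists of
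\begin{itemize}[nosep]
\item $q$ students of type $v$ who rank $c$ first and $b$ second,
\item $q$ students of type $v'$ who accept only $c$, and
\item one student $s$ of type $v'$ who ranks $b$ first and $c$ second.
\end{itemize}
Take any matching of this cohort. School $c$ is full, and its demand set contains the first $2q$ students. Let $x$ be the number of type-$v$ students at $c$. The demand set of $b$ consists of $s$ and the other $q-x$ students of type $v$. There are three cases.
\begin{enumerate}[label=(\arabic*)]
\item Suppose $x\ge1$. Then $b$ admits its whole demand set, and $Z_b$ does not change. The demand set of $c$ has $q$ students of each type, so its policy selects only type $v'$. Thus $Z_c$ changes by $-xe$.
\item Suppose $x=0$ and $s$ is not at $b$. Then $b$ admits the $q$ students of type $v$, and $Z_b$ does not change. Now $s$ is in the demand set of $c$, so type $v$ is scarcer and the policy selects only type $v$. Thus $Z_c$ changes by $qe$.
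\item Suppose $x=0$ and $s$ is at $b$. Then $Z_b$ changes by $e$, so $\alpha\cdot Z_b$ increases.
\end{enumerate}

Consider histories made up of test cohorts. The integer $\alpha\cdot Z_b$ is bounded, so it attains its maximum at some such history $h$. Case (3) never occurs after $h$. Let $\mathcal R$ be the set of backlogs of $c$ at $h$ and at its continuations by test cohorts. This is a bounded set of integer vectors, hence finite. By cases (1) and (2),
\begin{equation}\label{eq:closed}
\text{for all $z\in\mathcal R$ and $e\in U$, there is $\tau$ with $z+\tau e\in\mathcal R$ and either $\tau<0$ or $\tau\ge q$.}
\end{equation}

\emph{Step 2: The width of $\mathcal R$.} Fix $a\in\R^d$, and let $U_a$ be the set of $e\in U$ with $a\cdot e\ne0$. No two vectors in $U$ are parallel, since their entries lie in $\{-1,0,1\}$. We can therefore choose $a'\in\R^d$ so that the numbers $m_e\coloneqq(a'\cdot e)/(a\cdot e)$, for $e\in U_a$, are distinct. Let $F_e$ be the set of maximizers of $(a'-m_ea)\cdot z$ over $\mathcal R$. Let $I_e$ be the smallest interval containing $\{a\cdot z:z\in F_e\}$.

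Suppose $m_e<m_{e'}$, $z\in F_e$ and $z'\in F_{e'}$. Adding the optimality inequalities for $z$ and $z'$ gives $(m_{e'}-m_e)(a\cdot z-a\cdot z')\ge0$. Hence the intervals $I_e$ have disjoint interiors.

Now choose $z\in F_e$ to minimize $(a\cdot e)(a\cdot z)$, and take $\tau$ from \eqref{eq:closed}. Since $(a'-m_ea)\cdot e=0$, we have $z+\tau e\in F_e$. The choice of $z$ rules out $\tau<0$. So $\tau\ge q$, and $I_e$ has length at least $q\abs{a\cdot e}$. Summing over $U_a$,
\[
\max_{z\in\mathcal R}a\cdot z-\min_{z\in\mathcal R}a\cdot z\ \ge\ q\sum_{e\in U}\abs{a\cdot e}\ =\ 2\max_{z\in qK}a\cdot z .
\]
If a closed convex set contains $\mathcal R$ and $-\mathcal R$, its support function is therefore at least that of $qK$ at every $a$. Such a set contains $qK$.
\end{proof}

\begin{remark}\label{rem:rational}
Let $q\ge2$. With three schools, the bound $(q-1)K$ holds for policies that maximize preferences. School $c$ prefers classes of a single type to all others, and among these prefers a larger $\alpha\cdot v$. School $b$ has $q-1$ seats and prefers a larger $\alpha\cdot v$. School $b'$ has one seat and prefers a smaller $\alpha\cdot v$. The integer $\alpha\cdot(Z_b-Z_{b'})$ never decreases, and it increases whenever the class of $b$ or $b'$ differs in types from the policy's choice. So, if all backlogs are bounded, both schools follow their policies after some history.

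The test cohort for $e=v-v'$ now has $q-1$ students of type $v$ who list $c,b$ in that order, and $q$ students of type $v'$ who list only $c$. It also has a student $s'$ of type $v'$ who lists $b,b'$ and a student $s$ of type $v$ who lists $b',c$. Let $x$ be the number of the first $q-1$ students at $c$. If $x\ge1$, then $s'$ is at $b$ and $s$ is at $b'$. The policy of $c$ selects only type $v'$, and $Z_c$ changes by $-xe$. If $x=0$, then $b$ rejects $s'$, school $b'$ takes $s'$, and $s$ demands $c$. The policy selects only type $v$, and $Z_c$ changes by $\tau e$ with $\tau\ge q-1$. Step 2 applies with $q-1$ in place of $q$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:goal}]
By Theorem~\ref{thm:upper}, the average composition of the admitted classes differs from that of the policy's classes by at most $\bar q_c\max_kN_k/(2T)$ in each coordinate. Apply the Lipschitz bound and then Jensen's inequality.
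\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycle}]
Make each student a group of her own, and run the carry-forward mechanism on copies of the cohort. There are finitely many profiles of ledgers, so the profiles after some dates $T<T'$ coincide. By \eqref{eq:ledger}, $Z_c(T)=Z_c(T')$ for all $c$. The matchings at dates $T+1,\dots,T'$ form the required list.
\end{proof}

\subsection{Proofs of Section~\ref{sec:schur}}
\begin{proof}[Proof of Proposition~\ref{prop:schur}]
The coordinates of the backlog sum to zero. Consider a date at which demand exceeds capacity; at other dates the backlog does not change. Let $Z$ be the backlog before that date, and let $w$ and $y$ be the compositions of the admitted class and of the policy's class. By Fact~\ref{fact:da}, $w$ minimizes $\|Z-w\|_2$ among the classes of size $q$ in the demand set. If $y_i>w_i$ and $y_j<w_j$, then $w+\chi_i-\chi_j$ is also available, and so
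\begin{equation}\label{eq:local}
(Z_i-w_i)-(Z_j-w_j)\le1.
\end{equation}

Move from $w$ to $y$ in at most $q$ \emph{steps}, each of which adds $\chi_i-\chi_j$ for such a pair $(i,j)$. Every intermediate vector $w'$ is nonnegative and sums to $q$. Call $z=Z-w+w'$ the corresponding \emph{state}. Just before a step, $w'_j\ge1$ and hence $w'_i\le q-1$. With \eqref{eq:local} this gives
\begin{equation}\label{eq:step}
z_i-z_j\le1+w'_i-w'_j\le q-1.
\end{equation}
Concatenating the dates yields a sequence of states that starts at $0$, passes through every backlog, and moves by steps satisfying \eqref{eq:step}. Write $z(A)=\sum_{i\in A}z_i$. A step increases $z(A)$ only if $i\in A$ and $j\notin A$. It then increases it by one, and just before the step
\begin{equation}\label{eq:second}
z(A\setminus\{i\})+z(A\cup\{j\})=2z(A)-(z_i-z_j)\ge2z(A)-(q-1).
\end{equation}

\emph{The first bound.} Let $p(k)=\bar qk(n-k)/2$. This is an integer, and it is the sum of the $k$ largest coordinates of $\bar q\rho$. We must show that $z(A)\le p(\abs A)$ for all states $z$ and all $A$. Consider the first step after which this fails, for a set $A$ of size $k$. Just before that step $z(A)=p(k)$, so \eqref{eq:second} gives $p(k-1)+p(k+1)\ge2p(k)-(q-1)$. But $p(k-1)+p(k+1)=2p(k)-\bar q$, a contradiction.

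\emph{The second bound.} For a state $z=Z-w+w'$, inequality \eqref{eq:local} gives
\[
\|z\|_2^2-\|Z\|_2^2=2(Z-w)\cdot(w'-w)+\|w'\|_2^2-\|w\|_2^2\le2q+q^2\le3q^2 .
\]
Let $h_k$ be the maximum of $z(A)$ over all states up to date $T$ and all sets $A$ of size $k$. Then $h_0=h_n=0$, and $0\le h_k\le q\sqrt{3kT}$ by the Cauchy--Schwarz inequality. For $0<k<n$ we claim that
\[
h_{k-1}+h_{k+1}\ge2h_k-(q+1).
\]
This is clear if $h_k=0$. Otherwise apply \eqref{eq:second} to the first step at which a set of size $k$ attains $h_k$; just before it, $z(A)=h_k-1$. Summing the claim twice gives $h_k\ge kh_1-(q+1)k(k-1)/2$ for $k\le n$.

Suppose $h_1>0$, and take $k=\lceil h_1/(q+1)\rceil$. The first bound ensures that $k\le n$. Then $kh_1/2\le h_k\le q\sqrt{3kT}$, so $kh_1^2\le12q^2T$. It follows that $h_1^3\le12q^2(q+1)T\le27q^3T$. The states $-z$ also move by steps satisfying \eqref{eq:step}, with $i$ and $j$ interchanged, so the same bound holds for $-Z_i(T)$.
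\end{proof}

\subsection{Proofs of Section~\ref{sec:stats}}
\begin{proof}[Proof of Theorem~\ref{thm:stats}]
$(i)$ Let $\mathcal F\subset\R^G$ be the finite set of vectors $(g(Y)-g(X))_{g\in G}$, where $X$ and $Y$ are classes of size $q$. Let $z\in\R^G$ be the current vector of shortfalls. We maintain the invariant that
\begin{equation}\label{eq:inv}
z\le\sum_{f\in\mathcal F}\tau_ff\quad\text{for some }\tau\in[0,1]^{\mathcal F}.
\end{equation}
It holds initially, and it implies the bound $z_g\le\sum_{f\in\mathcal F}\max\{f_g,0\}$.

Before each date, choose $\tau$ to minimize $\frac12\sum_f\tau_f^2$ subject to \eqref{eq:inv}. The constraints are linear, so there is a multiplier $\lambda\in\R_+^G$ such that $\tau$ minimizes $\sum_f(\frac12\tau_f^2-\tau_f\,\lambda\cdot f)$ over $[0,1]^{\mathcal F}$. In particular, $\tau_f=0$ whenever $\lambda\cdot f\le0$.

Announce the rule of Lemma~\ref{lem:max} for the function $\sum_g\lambda_gg$. It is substitutable because $G$ is jointly substitutable. If the school is not full, $z$ does not change. Otherwise, by Fact~\ref{fact:da}, the admitted class maximizes $\sum_g\lambda_gg$ over the demand set. The increment $f^*\in\mathcal F$ of $z$ therefore satisfies $\lambda\cdot f^*\le0$, and so $\tau_{f^*}=0$. Raising $\tau_{f^*}$ to $1$ establishes \eqref{eq:inv} for $z+f^*$.

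$(ii)$ We embed a violation of the exchange property in the usual example without a stable matching \citep[see][]{hatmil}. Let $g^*$ be a nonnegative combination of $G$ that lacks the exchange property. By Fact~\ref{fact:exchange}$(b)$, there are a set $A$ of $q-2$ students and four other students $1,2,3,4$ such that
\begin{equation}\label{eq:violation}
g^*(12)+g^*(34)>\max\{g^*(13)+g^*(24),\ g^*(14)+g^*(23)\},
\end{equation}
where $ij$ stands for the class $A\cup\{i,j\}$. Make each of these $q+2$ students a subtype, and let every cohort be a copy of them.

Let $\omega(X)=g^*(X)+\sum_{s\in X}p_s$, for weights $p_s$ chosen as follows. First choose $p_1,\dots,p_4$ so that $\omega(12)=\omega(34)$, $\omega(13)=\omega(24)$ and $\omega(14)=\omega(23)$. These are three independent linear equations. By \eqref{eq:violation}, the classes $12$ and $34$ are then strictly better than the other four. Next raise $p_1$ slightly. Finally, give the members of $A$ weights so large that every class containing $A$ is better than every class that does not. Now $12$ is the unique best class and $34$ is the unique second best.

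The policy of $c$ maximizes $\omega$. A second school $b$ has one seat and prefers student $1$ to student $2$. Student $1$ ranks $c$ first and $b$ second. Student $2$ ranks $b$ first and $c$ second. All other students accept only $c$. In any matching, $D_c$ contains everyone except possibly student $2$.

Suppose that $c$ receives its policy's class. If $2\in D_c$, this class is $12$. Then $b$ is empty although student $2$ ranks it first, which is wasteful. Hence student $2$ is at $b$, and $c$ receives $34$. But then student $1$ demands $b$, and the policy of $b$ selects her.

At every date, therefore, either the shortfall of $\omega$ at $c$ increases by at least a fixed $\delta>0$, or the backlog of subtype $1$ at $b$ increases by one. Neither quantity ever decreases, so their sum is at least $\min\{\delta,1\}T$ after $T$ dates. This sum is a fixed nonnegative combination of the shortfalls in $G$ and of subtype backlogs with signs. The claim follows.
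\end{proof}

\subsection{Proofs of Section~\ref{sec:core}}
\begin{proof}[Proof of Theorem~\ref{thm:core}]
The \emph{record} of school $c$ at a matching $\mu$ is the pair $(w,H)$, where $w=\xi(\mu(c))$ and $H$ is the convex hull of the vectors $\xi(Y)$ with $Y\subseteq D_c(\mu)$ and $\abs Y=\abs{\mu(c)}$. The set $H$ depends only on the number of students of each type in $D_c(\mu)$, truncated at $q_c$. So there are finitely many records. For a distribution $\nu$ over records, let $\bar w(\nu)$ be the mean of $w$, let $\bar H(\nu)$ be the $\nu$-weighted Minkowski sum of the sets $H$, and put
\[
J_c(\nu)\coloneqq\max_{y\in\bar H(\nu)}f_c(y)-f_c(\bar w(\nu))\ge0 .
\]
Since $f_c$ is Lipschitz on $[0,q_c]^d$, the function $J_c$ is Lipschitz. If $\nu_T$ is the empirical distribution of the first $T$ records of $c$, then $0\le\mathrm{Gain}_c(T)\le J_c(\nu_T)$.

Let $\Sigma$ be the finite set of profiles $\sigma=(\sigma_c)_{c\in\mathcal C}$ of strict orders on $V$. Given a distribution of cohorts, let $\theta_c^\sigma$ be the distribution of the record of $c$ under DA when schools rank students by $\sigma$ and then by priority. For $\pi\in\Delta(\Sigma)$, put $\nu_c(\pi)=\sum_\sigma\pi_\sigma\theta_c^\sigma$ and $J(\pi,\theta)=\sum_cJ_c(\nu_c(\pi))$.

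\emph{Step 1: For every distribution of cohorts, $J(\cdot,\theta)$ has a zero.} Let $B\subset\R^d$ be a closed ball that contains all supergradients of each $f_c$ at points of $[0,q_c]^d$. Say that $\sigma$ \emph{agrees} with $a=(a_c)\in B^{\mathcal C}$ if $a_c\cdot v$ weakly decreases along $\sigma_c$ for every $c$. Map $(\pi,a)\in\Delta(\Sigma)\times B^{\mathcal C}$ to the set of pairs $(\pi',a')$ such that $\pi'$ is supported on profiles that agree with $a$, and each $a'_c$ is a supergradient of $f_c$ at $\bar w(\nu_c(\pi))$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(\pi,a)$.

By Fact~\ref{fact:da}, every record $(w,H)$ in the support of $\nu_c(\pi)$ satisfies $a_c\cdot y\le a_c\cdot w$ for all $y\in H$. Averaging gives $a_c\cdot y\le a_c\cdot\bar w(\nu_c(\pi))$ for all $y\in\bar H(\nu_c(\pi))$. Since $a_c$ is a supergradient, $J_c(\nu_c(\pi))=0$.

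\emph{Step 2: The mechanism.} There may be several zeros, and the mechanism must settle on one. Fix a continuous surjection $\gamma:[0,1]\to\Delta(\Sigma)$. At date $1$ use any profile. At date $t\ge2$, compute $\hat\theta_t$ from the empirical distribution of the earlier cohorts. Let $x_t$ be the smallest $x\in[0,1]$ with $J(\gamma(x),\hat\theta_t)\le t^{-1/3}$; it exists by Step 1 and continuity. Draw $\sigma$ from $\gamma(x_t)$ and run DA. This is an adaptive DA mechanism.

\emph{Step 3: Convergence.} Let $\theta$ correspond to the true distribution, and let $x^*$ be the smallest zero of $J(\gamma(\cdot),\theta)$. By Hoeffding's inequality and the Borel--Cantelli lemma, $\|\hat\theta_t-\theta\|=o(t^{-1/3})$ almost surely. On this event $J(\gamma(x^*),\hat\theta_t)=o(t^{-1/3})$, so $x_t\le x^*$ for all large $t$. Every limit point of $(x_t)$ is a zero of $J(\gamma(\cdot),\theta)$, and is therefore at least $x^*$. Hence $x_t\to x^*$.

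Conditional on the past, the record of $c$ at date $t$ has distribution $\nu_c(\gamma(x_t))$. By the strong law for bounded martingale differences, $\nu_T\to\nu_c(\gamma(x^*))$ almost surely. Thus $J_c(\nu_T)\to0$, and so $\mathrm{Gain}_c(T)\to0$.
\end{proof}

\end{document}
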